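\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:norm}}
\newtheorem*{thmB}{Theorem \ref{thm:gap}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}

\title{Triple Points of Stabilized Surface Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The triple point number of a surface in $\R^4$ is the least number of triple points in a diagram for it. Satoh proved that no knotted sphere has triple point number two or three. We settle the stable form of the corresponding problem for oriented surfaces of any genus and with any number of components, where stabilization means adding unknotted handles. We show that the stable triple point number is the least length of a cycle in a certain quandle homology class, and that it is never one, two or three.
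\end{abstract}

\section{Introduction}

A generic projection of a closed surface $F\subset\R^4$ to $\R^3$ has double curves, branch points and finitely many triple points. The \emph{triple point number} $t(F)$ is the least number of triple points over the isotopy class of $F$. It plays the role of the crossing number of a classical knot. Surfaces with $t(F)=0$ are called \emph{pseudo-ribbon} \cite{Kaw}, and they include all ribbon surfaces.

A basic problem is to find the smallest positive value of $t$ among oriented surfaces. Satoh and Shima \cite{SS} showed that the 2-twist-spun trefoil has $t=4$, and the value one does not occur \cite{Sat1}. Satoh \cite{Sat2} excluded two and three for spheres, and Al Kharusi and Yashiro \cite{AY} excluded two for tori. Both arguments study how the preimages of the double curves can lie in the surface, so they depend on the genus being small. To our knowledge the problem is open in general.

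In this article we remove the restriction on genus, at the price of allowing unknotted handles. A \emph{stabilization} of $F$ is the result of summing its components with finitely many standard tori. The \emph{stable triple point number} $t_s(F)$ is the least value of $t$ on a stabilization of $F$, so $t_s(F)\le t(F)$. The triple points of a diagram define a cycle in a chain complex built from the fundamental quandle of $F$ (see Section 2.2). We write $\|F\|$ for the least number of terms in a homologous cycle. This algebraic lower bound turns out to be exact.

\begin{thmA}
Every oriented surface link $F$ satisfies $t_s(F)=\|F\|$.
\end{thmA}

We prove this by realizing each step of an algebraic homology on a diagram, using unknotted spheres and 1-handles, and then recognizing the result as a stabilization. We then classify the cycles with at most three terms over an arbitrary quandle. They fall into three families, and all of them bound.

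\begin{thmB}
If an oriented surface link has a diagram with at most three triple points, then it has a pseudo-ribbon stabilization. The smallest positive value of $t_s$ on oriented surface links is four.
\end{thmB}

It follows that any nontrivial quandle cocycle invariant, for any quandle, forces $t(F)\ge4$. We do not know how to dispense with the stabilizations, so the unstable problem is not settled here. What is proved is that an oriented surface with $t=2$ or $t=3$, if there is one, cannot be distinguished from a pseudo-ribbon surface by any invariant that is unchanged under stabilization.

Several ideas below come from earlier work. Reading colored diagrams as cycles is due to Fenn, Rourke and Sanderson \cite{FRS} and to Carter, Jelsovsky, Kamada, Langford and Saito \cite{CJKLS,CKS}. Coefficients in the group ring of the associated group are used by Inoue and Kabaya \cite{IK}. Grading cycles by Alexander numbering, and splitting the boundary map in two in order to list short cycles, are methods of Satoh and Shima \cite{SS} and Satoh \cite{Sat3}, who applied them to particular finite quandles. Kawauchi \cite{Kaw} studied the removal of triple points by arbitrary 1-handles.

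\subsection{Organization}

Section 2 reviews diagrams, handles and quandle chains. Section 3 contains the local moves on diagrams, followed by the algebraic lemmas on short cycles. The main results are proved in Section 4.

\subsection{Tools used}

This article was prepared by an AI system. No proof relies on a computer calculation.

\section{Preliminaries}

\subsection{Diagrams and Handles}

A \emph{surface link} is a closed, oriented, smoothly embedded surface $F\subset\R^3\times\R$. We call the last coordinate the \emph{height}. A \emph{diagram} is a generic projection to $\R^3$, with the lower branch broken along each double curve. The resulting pieces are its \emph{sheets}, and the orientation of $F$ gives each sheet a normal direction. The components of the complement of the projection are its \emph{regions}.

\begin{definition}[Quandle]
A \emph{quandle} is a set $X$ with an operation $(x,y)\mapsto x^y$ such that $x^x=x$ and each map $x\mapsto x^y$ is an automorphism of $X$. Its \emph{associated group} is
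\[
G_X=\langle\, \bar x\ (x\in X)\mid \bar x\,\bar y=\bar y\,\overline{x^y}\,\rangle .
\]
\end{definition}

The group $G_X$ acts on $X$ on the right, and we write $x^{yz}$ for $(x^y)^z$. Sending every $\bar x$ to $1$ defines a homomorphism $\deg\colon G_X\to\mathbb Z$. The map $x\mapsto\bar x$ need not be injective.

The \emph{fundamental quandle} $Q(F)$ consists of homotopy classes of paths in the exterior of $F$, from the boundary of a tubular neighborhood to a base point at large height. A \emph{coloring} of $F$ by $X$ is a homomorphism $Q(F)\to X$. In a diagram, this is an assignment of elements of $X$ to the sheets, such that a sheet colored $x$ becomes $x^y$ when it passes under a sheet colored $y$ in the direction of that sheet's normal.

All 1-handles will be attached compatibly with the orientation. Two elements $p,q\in Q(F)$ determine an arc with ends on $F$, by following $p$ and then the reverse of $q$. Every such arc arises this way up to homotopy. We use the following standard facts \cite{HK,Boy}.

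\begin{prop}\label{prop:handles}
The surface obtained by attaching a 1-handle along $(p,q)$ depends, up to isotopy, only on $p$ and $q$. Its fundamental quandle is the quotient of $Q(F)$ by the relation $p=q$. If $p=q$ already holds in $Q(F)$, the new surface is a stabilization of $F$.
\end{prop}

A 1-handle can always be drawn in a given diagram without adding triple points. Indeed, the projection of a generic core misses the double curves and has no self-intersections, so a thin tube about it adds only disjoint double circles.

\begin{definition}[Enlargement]
An \emph{enlargement} of a colored surface link is the result of finitely many of the following operations.
\begin{itemize}
\item Perform an ambient isotopy.
\item Add the boundary of a 3-ball disjoint from the surface, with any color. Paths that miss the ball keep their colors.
\item Attach a 1-handle along a pair $(p,q)$ whose entries have the same color, and pass the coloring to the quotient.
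\end{itemize}
\end{definition}

\subsection{Quandle Chains}

Let $C_n(X)$ be the free abelian group on symbols $(g;x_1,\dots,x_n)$ with $g\in G_X$ and $x_i\in X$, modulo the \emph{degenerate} symbols, those with $x_i=x_{i+1}$ for some $i$. The boundary map is $\partial=\partial^0-\partial^1$, where
\begin{align*}
\partial^0(g;x_1,\dots,x_n)&=\sum_{i=1}^n(-1)^i\,(g;x_1,\dots,x_{i-1},x_{i+1},\dots,x_n),\\
\partial^1(g;x_1,\dots,x_n)&=\sum_{i=1}^n(-1)^i\,(g\bar x_i;x_1^{x_i},\dots,x_{i-1}^{x_i},x_{i+1},\dots,x_n).
\end{align*}
Each of $\partial^0$ and $\partial^1$ is well defined modulo degenerate symbols. The \emph{length} of a chain is the sum of the absolute values of its coefficients on nondegenerate symbols.

Let $D$ be a diagram colored by $X$. Give the unbounded region the color $1\in G_X$, and multiply on the right by $\bar x$ when crossing a sheet colored $x$ along its normal. This colors the regions consistently, because a small loop about a double curve reads a defining relation of $G_X$.

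At a triple point, exactly one of the eight octants has all three normals pointing out of it. We call this the \emph{source octant}. The \emph{label} of the triple point is $(g;x,y,z)$, where $g$ is the color of the source octant and $x,y,z$ are the colors of the bottom, middle and top sheets bounding it. Its \emph{sign} is the orientation of the three normals in this order. Let $c(D)\in C_3(X)$ be the signed sum of the labels.

\begin{prop}[\cite{CJKLS,CKS}; see \cite{KO} for region colors in any $G_X$-set]\label{prop:invariance}
The chain $c(D)$ is a cycle. Its homology class is unchanged by an isotopy of the colored surface link.
\end{prop}

\begin{definition}
Color a diagram $D$ of $F$ by the identity map of $Q(F)$. We define $\|F\|$ to be the least length of a cycle in $C_3(Q(F))$ homologous to $c(D)$.
\end{definition}

\section{Technical Lemmas}

We first relate enlargements to stabilizations.

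\begin{lemma}\label{lem:return}
Color $F$ by the identity map of $Q(F)$, and let $F'$ be an enlargement of $F$. Then some stabilization of $F$ is obtained from $F'$ by attaching 1-handles. In particular, $t_s(F)\le t(F')$.
\end{lemma}

\begin{proof}
We may shrink each added ball off the earlier handles, and move each handle off the earlier handles by general position. Thus, up to isotopy, $F'$ is obtained by attaching disjoint 1-handles $h_1,\dots,h_m$ to $F\sqcup U$, where $U$ is the boundary of a collection of disjoint 3-balls missing $F$.

The quandle $Q(F\sqcup U)$ is obtained from $Q(F)$ by freely adjoining one generator $s_i$ for each sphere of $U$. We represent all of these generators by paths that miss the interiors of the balls. The coloring of $F'$ pulls back to a homomorphism $\rho\colon Q(F\sqcup U)\to Q(F)$ that is the identity on $Q(F)$. Each $h_j$ is attached along a pair $(p_j,q_j)$ with $\rho(p_j)=\rho(q_j)$.

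Choose further handles $k_i$ along the pairs $(s_i,\rho(s_i))$, disjoint from one another, from the $h_j$, and from the interiors of the balls. Let $F''$ be the result of attaching these to $F'$.

Now attach the same handles in the other order. Attaching only the $k_i$ to $F\sqcup U$ gives a surface isotopic to $F$, since each sphere can be pulled back across its ball and its handle. By Proposition \ref{prop:handles}, its quandle is $Q(F)$ and the quotient map is $\rho$. So $p_j=q_j$ in this quandle, and attaching each $h_j$ is a stabilization. Hence $F''$ is a stabilization of $F$. Since handles can be drawn without new triple points, $t(F'')\le t(F')$.
\end{proof}

The next three lemmas modify colored diagrams. Each modification takes place over a ball in $\R^3$ and keeps the sheet colors outside that ball. The complement of the ball is connected, so the region colors outside it are kept as well. Therefore triple points outside the ball retain their labels and signs.

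\begin{lemma}\label{lem:boundary}
Let $D$ be a colored diagram and let $\sigma=(g;x_1,x_2,x_3,x_4)$. For either choice of sign, some enlargement has a diagram $D'$ with $c(D')=c(D)\pm\partial\sigma$.
\end{lemma}

\begin{proof}
Write $g$ as a word in the generators of $G_X$. Far from $D$, draw nested spheres whose colors and normals spell this word, so that the innermost region has color $g$.

In the unit sphere $S^3$, with coordinates $u_1,\dots,u_4$ and basis vectors $e_1,\dots,e_4$, consider the four spheres $S_i=\{u_i=0\}$ with normals $e_i$. Project stereographically from a point where every $u_i$ is negative, and place the result in the innermost region. Lift $S_1,\dots,S_4$ to increasing constant heights, and lift the nested spheres to further distinct constant heights. All the new spheres then bound disjoint 3-balls. We may therefore color $S_i$ so that its sheet facing the region colored $g$ has color $x_i$, and the result is an enlargement.

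There are eight new triple points, at $\pm e_i$. The point $-e_i$ has label $(g;x_1,\dots,x_{i-1},x_{i+1},\dots,x_4)$. The source octant of $e_i$ is reached by crossing $S_i$, which multiplies the region color by $\bar x_i$ and acts by $x_i$ on the lower sheets. So $e_i$ has label $(g\bar x_i;x_1^{x_i},\dots,x_{i-1}^{x_i},x_{i+1},\dots,x_4)$. Up to one overall sign, the signs of $-e_i$ and $e_i$ are $(-1)^i$ and $-(-1)^i$. The total is thus $\partial\sigma$ or $-\partial\sigma$. Reflecting the four spheres in $\R^3$, together with their normals, gives the other sign.
\end{proof}

In the next two lemmas, we replace the surface over a ball $B$ by one obtained from it by 1-handles over $B$. Every old sheet in $B$ will meet $\partial B$. In this situation, the replacement is an enlargement as soon as the colors outside $B$ extend over the new diagram. For the new coloring pulls back to a coloring of the old surface that agrees with the given one outside $B$, and hence everywhere.

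\begin{lemma}\label{lem:degenerate}
A triple point with a degenerate label can be removed by an enlargement, leaving all other triple points unchanged and creating none.
\end{lemma}

\begin{proof}
Over a small ball $B$ about the triple point, we may take the surface to be three flat disks at constant heights. Two of them, $E$ and $E'$, are adjacent in height and have the same color at the source octant. Choose a subarc of their double arc that contains the triple point and misses $\partial B$. Perform the oriented cut-and-paste of $E$ and $E'$ along this subarc, with a branch point at each end. Do this within a range $J$ of heights that misses the third disk. No triple point remains in $B$.

The colors extend. If the label is $(g;x,x,z)$, the four half-sheets being reglued all have color $x$ on one side of the top disk, and all have color $x^z$ on the other. If the label is $(g;x,y,y)$, they all have color $y$. In that case the cut-and-paste also joins two quadrants of the bottom disk, and both have color $x^y$.

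It remains to identify the new surface in the 4-ball $B\times J$. Its boundary is the unlink $\partial E\cup\partial E'$, drawn with two crossings of opposite sign. Moving inward, we smooth both crossings and cap off the two resulting circles. So the surface is the pushed-in Seifert surface of this diagram, which is an unknotted, untwisted annulus. Compressing that annulus in the 3-sphere gives two disjoint disks. Boundary-parallel disk systems in a 4-ball with the same boundary are isotopic rel boundary \cite{Liv}. Thus the new surface is obtained from $E\cup E'$ by one 1-handle.
\end{proof}

\begin{lemma}\label{lem:cancel}
Two triple points with the same label and opposite signs can be removed by an enlargement, leaving all other triple points unchanged and creating none.
\end{lemma}

\begin{proof}
Let $B_0$ and $B_1$ be small balls about the two points. Choose a generic embedded arc $\omega$ outside them, from the source octant on $\partial B_0$ to the source octant on $\partial B_1$. The sheets crossed by $\omega$ spell a word in the letters $\bar x^{\pm1}$. The two octants have the same color, so this word is trivial in $G_X$. It can therefore be reduced to the empty word by the three operations below. Each is realized by an enlargement near a subarc of $\omega$, and none creates a triple point.
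\begin{itemize}
\item To insert $\bar x^{\epsilon}\bar x^{-\epsilon}$, add a small sphere colored $x$ about a point of $\omega$.
\item To delete $\bar x^{\epsilon}\bar x^{-\epsilon}$, join the two sheets by a tube surrounding the intervening subarc. The opposite signs make the tube compatible with the orientation, and the two sheets have the same color.
\item To replace $\bar x\,\bar y$ by $\bar y\,\overline{x^y}$, push a finger of the first sheet along $\omega$, passing under the second. For the reverse replacement, push the second sheet backward under the first.
\end{itemize}
We may thus assume that $\omega$ misses the diagram.

Let $B$ be the union of $B_0$, $B_1$ and a thin neighborhood of $\omega$. The two triple points have equal labels and opposite signs. Hence some orientation-reversing diffeomorphism $B_0\to B_1$ matches their sheets, normals, height orders and colors. We can therefore identify $B$ with $\Delta\times[0,1]$, for a disk $\Delta$, so that the diagram meets $\partial B$ in $(C_1\cup C_2\cup C_3)\times\{0,1\}$. Here the $C_i$ are three circles with no common point, and the normals and colors agree at the two ends. We may assume that the disks bounded by $C_i\times\{0\}$ and $C_i\times\{1\}$ both lie at height $i$.

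Replace these two disks by the annulus $C_i\times[0,1]$ at height $i$. In the 3-ball $B\times\{i\}$, this is the attachment of a 1-handle. The new diagram in $B$ is a product, so it has no triple points and the colors extend over it.
\end{proof}

We now turn to short cycles. For the rest of this section, $X$ is an arbitrary quandle. Call a nondegenerate symbol $(g;x,y,z)$ \emph{folded} if $x=z$, and \emph{plain} otherwise. A plain symbol has three distinct entries $x,y,z$.

\begin{lemma}\label{lem:short}
Let $w\in C_3(X)$ be nonzero, with length at most three and $\partial^0w=0$. Then, up to sign, $w$ is one of
\begin{align}
&(g;a,b,a)-(g;b,a,b),\tag{I}\\
&(g;a,b,c)+(g;b,a,c)-(g;a,b,a),\tag{II}\\
&(g;c,a,b)+(g;c,b,a)-(g;a,b,a),\tag{III}
\end{align}
where $a,b,c$ are distinct.
\end{lemma}

\begin{proof}
The map $\partial^0$ preserves the group coordinate and kills no nondegenerate symbol. So the part of $w$ with any given group coordinate is zero or has length at least two. Hence only one $g$ occurs, and we omit it from the notation. For plain and folded symbols respectively,
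\[
-\partial^0(x,y,z)=(x,y)+(y,z)-(x,z),\qquad -\partial^0(x,y,x)=(x,y)+(y,x).
\]
The coefficients on the right sum to $1$ and to $2$. These weights, taken with the signs of the terms of $w$, must sum to zero.

If $w$ has length two, its terms therefore have the same kind and opposite signs. A plain symbol is determined by its image under $\partial^0$, so both terms are folded and we have (I).

If $w$ has length three, then up to sign it is $s+s'-f$, with $s,s'$ plain and $f$ folded. Write $s=(x,y,z)$. The negative term of $-\partial^0s$ must cancel a positive term of $-\partial^0s'$, so $s'$ is $(u,x,z)$ or $(x,z,u)$. Exchanging the roles of $s$ and $s'$ shows that $u=y$. Then $-\partial^0f$ is $(x,y)+(y,x)$ or $(y,z)+(z,y)$, respectively. After renaming, we have (II) or (III).
\end{proof}

The same list governs $\partial^1$, after a change of coordinates. Define
\[
\Theta(g;x_1,\dots,x_n)=(g\bar x_1\cdots\bar x_n;\ x_1^{x_2\cdots x_n},\ x_2^{x_3\cdots x_n},\ \dots,\ x_n).
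\]

\begin{lemma}\label{lem:theta}
The map $\Theta$ permutes the nondegenerate symbols, and $\Theta\partial^1=\partial^0\Theta$.
\end{lemma}

\begin{proof}
We can solve successively for $x_n,\dots,x_1,g$, so $\Theta$ is a bijection on symbols. Entries $i$ and $i+1$ of the image agree exactly when $x_i^{x_{i+1}}=x_{i+1}$, that is, when $x_i=x_{i+1}$.

For $j\le i$, the relations of $G_X$ give
\[
\bar x_i\,\overline{x_j^{x_i}}\cdots\overline{x_{i-1}^{x_i}}=\bar x_j\cdots\bar x_{i-1}\,\bar x_i .
\]
Hence $\Theta$ sends the $i$th term of $\partial^1(g;x_1,\dots,x_n)$ to $\Theta(g;x_1,\dots,x_n)$ with its $i$th quandle entry deleted.
\end{proof}

Our last lemma supplies boundaries. Its two maps model a Hopf link, colored by $a$ and $b$, moving over or under the sheets of a diagram.

\begin{lemma}\label{lem:clasp}
Suppose that $a^b=a$ and $b^a=b$, and fix $g\in G_X$. For $\mathbf x=(x_1,\dots,x_n)$, put
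\begin{align*}
O(h;\mathbf x)&=(h;\mathbf x,a,b)+(h;\mathbf x,b,a),\\
U(h;\mathbf x)&=(gh;a^h,b^h,\mathbf x)+(gh;b^h,a^h,\mathbf x).
\end{align*}
If $v\in C_1(X)$ is a cycle, then $O(v)$ and $U(v)$ are boundaries.
\end{lemma}

\begin{proof}
Both formulas send degenerate symbols to degenerate symbols. We check that they commute with $\partial$.

In $\partial O(h;\mathbf x)$, the faces that delete an entry of $\mathbf x$ sum to $O\partial(h;\mathbf x)$. Since $b^a=b$, deleting $a$ from either summand contributes $(h;\mathbf x,b)-(h\bar a;\mathbf x^a,b)$. The two contributions have opposite signs and cancel. The same holds for $b$.

For $U$, set $a'=a^h$ and $b'=b^h$, so that $(a')^{b'}=a'$ and $(b')^{a'}=b'$. The faces that delete an entry of $\mathbf x$ sum to $U\partial(h;\mathbf x)$. Deleting $a'$ from either summand contributes $(gh;b',\mathbf x)-(gh\overline{a'};b',\mathbf x)$, again with opposite signs. The same holds for $b'$.

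Finally, $C_1(X)\to C_0(X)$ is the chain complex of the Cayley graph of $G_X$ with generators indexed by $X$. The chains $\partial(h;x,y)$ are, up to sign, the loops given by the defining relations, and these generate the first homology of that graph. So $v$ is a boundary, and therefore so are $O(v)$ and $U(v)$.
\end{proof}

\section{Theorems}

We begin with the formula for the stable triple point number.

\begin{thm}\label{thm:norm}
Every oriented surface link $F$ satisfies $t_s(F)=\|F\|$.
\end{thm}

\begin{proof}
Let $D$ be a diagram of $F$, colored by the identity map of $Q(F)$. A stabilization $F^*$ has a diagram obtained from $D$ by adding small embedded handles to sheets. This changes neither the quandle nor the cycle $c(D)$. By Proposition \ref{prop:invariance}, every diagram of $F^*$ gives a cycle homologous to $c(D)$, and so has at least $\|F\|$ triple points. Thus $t_s(F)\ge\|F\|$.

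Conversely, let $w$ be a cycle of length $\|F\|$ homologous to $c(D)$. By repeated use of Lemma \ref{lem:boundary}, some enlargement of $F$ has a diagram whose cycle is exactly $w$. Remove its triple points with degenerate labels by Lemma \ref{lem:degenerate}. Then apply Lemma \ref{lem:cancel} until no label occurs with both signs. Neither step changes the cycle.

The number of remaining triple points is now the length of $w$. We have found an enlargement $F'$ with $t(F')\le\|F\|$, and Lemma \ref{lem:return} gives $t_s(F)\le\|F\|$.
\end{proof}

To apply the theorem, we show that no nonzero homology class has a short representative.

\begin{prop}\label{prop:short}
For any quandle $X$, every cycle in $C_3(X)$ of length at most three is a boundary.
\end{prop}

\begin{proof}
Let $w$ be such a cycle, and assume $w\ne0$. Call $\deg g$ the \emph{level} of $(g;\mathbf x)$. The map $\partial^0$ preserves levels, and $\partial^1$ raises them by one. So the lowest-level part of $w$ is killed by $\partial^0$, and the highest-level part is killed by $\partial^1$. By Lemmas \ref{lem:short} and \ref{lem:theta}, each of these parts has length at least two. They must therefore coincide, and
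\[
\partial^0w=0,\qquad \partial^0\Theta w=0 .
\]

Thus $w$ and $\Theta w$ both appear in the list of Lemma \ref{lem:short}. After changing sign, we may assume that $w$ is exactly (I), (II) or (III). We read off the following facts about $\Theta w$ from the list. All of its terms have the same group coordinate. If it has two terms, both are folded. If it has three, the negative term is folded, and the two positive terms are plain with the same set of entries.

In every case, then, $\Theta(g;a,b,a)$ is folded. Its entries are $(a^{ba},b^a,a)$, so $a^{ba}=a$. Hence
\[
a^b=a\qquad\text{and}\qquad \bar a\bar b=\bar b\bar a .
\]

\underline{Case 1:} $w$ is (I). The symbol $\Theta(g;b,a,b)$ is folded as well, so $b^a=b$. Equality of group coordinates gives $\bar a\bar b\bar a=\bar b\bar a\bar b$, whence $\bar a=\bar b$. So $v=(g;a)-(g;b)$ is a cycle. Discarding degenerate symbols, we find $w=O(v)$.

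\underline{Case 2:} $w$ is (II). Equality of group coordinates gives $\bar a\bar b\bar c=\bar a\bar b\bar a$. So $\bar c=\bar a$, and $c$ acts on $X$ as $a$ does. The positive terms of $\Theta w$ then have entries $(a,b^a,c)$ and $(b^{aa},a,c)$. Comparing these sets gives $b^{aa}=b^a$, so $b^a=b$. Now $v=(1;c)-(1;a)$ is a cycle, and $w=U(v)$.

\underline{Case 3:} $w$ is (III). Here $\bar c\bar b\bar a=\bar a\bar b\bar a$, so again $\bar c=\bar a$. The positive terms of $\Theta w$ have entries $(c^{ab},a,b)$ and $(c^{ba},b^a,a)$. Their first entries agree because $\bar a$ and $\bar b$ commute, so $b^a=b$. Now $v=(g;c)-(g;a)$ is a cycle, and $w=O(v)$.

In each case Lemma \ref{lem:clasp} applies, and $w$ is a boundary.
\end{proof}

\begin{thm}\label{thm:gap}
If an oriented surface link has a diagram with at most three triple points, then it has a pseudo-ribbon stabilization. The smallest positive value of $t_s$ on oriented surface links is four.
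\end{thm}

\begin{proof}
Suppose that $t_s(F)\le3$, as is the case when $t(F)\le3$. By Theorem \ref{thm:norm}, $\|F\|\le3$. Proposition \ref{prop:short} then gives $\|F\|=0$, and Theorem \ref{thm:norm} gives $t_s(F)=0$.

It remains to see that four occurs. The 2-twist-spun trefoil $K$ has a diagram with four triple points \cite{SS}. It also has a coloring by the three-element dihedral quandle on which a quandle 3-cocycle takes a nonzero value \cite{CJKLS}. Applying a coloring and forgetting the group coordinate defines a chain map to the usual quandle complex, so $\|K\|\ne0$. Hence $t_s(K)=4$.
\end{proof}

Finally, we record the consequence for the ordinary triple point number. By a \emph{3-cocycle} we mean a homomorphism from $C_3(X)$ to an abelian group that vanishes on boundaries. Ordinary and shadow quandle cocycles give examples.

\begin{cor}
Let $D$ be a diagram of an oriented surface link $F$, colored by any quandle $X$. If some 3-cocycle is nonzero on $c(D)$, then every diagram of $F$, and of every stabilization of $F$, has at least four triple points.
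\end{cor}

\begin{proof}
The coloring induces a chain map $C_*(Q(F))\to C_*(X)$, so $\|F\|\ne0$. Theorems \ref{thm:norm} and \ref{thm:gap} give $t_s(F)\ge4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} A. Al Kharusi and T. Yashiro, \emph{No surface-knot of genus one has triple point number two}, J. Knot Theory Ramifications 27 (2018).

\bibitem{Boy} J. Boyle, \emph{Classifying 1-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. 306 (1988).

\bibitem{CJKLS} J. S. Carter, D. Jelsovsky, S. Kamada, L. Langford and M. Saito, \emph{Quandle cohomology and state-sum invariants of knotted curves and surfaces}, Trans. Amer. Math. Soc. 355 (2003).

\bibitem{CKS} J. S. Carter, S. Kamada and M. Saito, \emph{Geometric interpretations of quandle homology}, J. Knot Theory Ramifications 10 (2001).

\bibitem{FRS} R. Fenn, C. Rourke and B. Sanderson, \emph{The rack space}, Trans. Amer. Math. Soc. 359 (2007).

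\bibitem{HK} F. Hosokawa and A. Kawauchi, \emph{Proposals for unknotted surfaces in four-spaces}, Osaka J. Math. 16 (1979).

\bibitem{IK} A. Inoue and Y. Kabaya, \emph{Quandle homology and complex volume}, Geom. Dedicata 171 (2014).

\bibitem{KO} S. Kamada and K. Oshiro, \emph{Homology groups of symmetric quandles and cocycle invariants of links and surface-links}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{Kaw} A. Kawauchi, \emph{On pseudo-ribbon surface-links}, J. Knot Theory Ramifications 11 (2002).

\bibitem{Liv} C. Livingston, \emph{Surfaces bounding the unlink}, Michigan Math. J. 29 (1982).

\bibitem{Sat1} S. Satoh, \emph{On nonorientable surfaces in 4-space which are projected with at most one triple point}, Proc. Amer. Math. Soc. 128 (2000).

\bibitem{Sat2} S. Satoh, \emph{No 2-knot has triple point number two or three}, Osaka J. Math. 42 (2005).

\bibitem{Sat3} S. Satoh, \emph{The length of a 3-cocycle of the 5-dihedral quandle}, Algebr. Geom. Topol. 16 (2016).

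\bibitem{SS} S. Satoh and A. Shima, \emph{The 2-twist-spun trefoil has the triple point number four}, Trans. Amer. Math. Soc. 356 (2004).

\end{thebibliography}

\end{document}
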